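\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\theproposition}{\arabic{section}.\arabic{proposition}}
\renewcommand{\thecorollary}{\arabic{section}.\arabic{corollary}}
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}
\renewcommand{\theexample}{\arabic{section}.\arabic{example}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newcommand{\rA}{\mathsf A}\newcommand{\rB}{\mathsf B}\newcommand{\rC}{\mathsf C}
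\newcommand{\rF}{\mathsf F}\newcommand{\rK}{\mathsf K}\newcommand{\rO}{\mathsf O}
\newcommand{\rQ}{\mathsf Q}\newcommand{\rS}{\mathsf S}\newcommand{\rT}{\mathsf T}
\newcommand{\rU}{\mathsf U}\newcommand{\rW}{\mathsf W}\newcommand{\rX}{\mathsf X}
\newcommand{\rY}{\mathsf Y}\newcommand{\rZ}{\mathsf Z}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\rk}{r_{\mathrm K}}\newcommand{\CS}{C_{\mathrm S}}\newcommand{\RS}{R_{\mathrm S}}
\newcommand{\Rni}{R_{\mathrm S}^{\mathrm{ni}}}\newcommand{\Rlin}{R_{\mathrm S}^{\mathrm{lin}}}
\DeclareMathOperator{\dist}{dist}

\title{Secret Key Generation for\\ Hypergraphical and Finite Linear Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much each user must say in public for a group with correlated observations to generate a secret key. For every hypergraphical source, with or without helpers, we describe the region of key rates and individual discussion rates by a linear program. This removes the minimal connectivity assumption of Zhou and Chan. The program gives the largest key length to within a bounded number of bits, even when constant error and leakage are allowed, and linear non-interactive discussion attains it. We then show that the theorem does not extend to finite linear sources, which disproves a conjecture of Chan. For these sources, linear discussion can exceed the optimal rate by a factor polynomial in the number of users, interaction can be necessary, and it is undecidable whether a given rate tuple is achievable.
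\end{abstract}

\section{Introduction}

In the multiterminal source model of Csisz\'ar and Narayan~\cite{CN04}, several users observe correlated sources and talk over a public channel in order to agree on a key that the conversation does not reveal. The best key rate is known when they may talk freely. We ask for the best key rate when each user has a separate limit on the discussion rate.

Rate limits were introduced in~\cite{CN00}. With unrestricted interaction, only multi-letter answers are known for general sources, even for two users~\cite{Tyagi,LCV}. Attention has therefore turned to the pairwise independent network (PIN) model~\cite{NN} and to the successively larger classes of hypergraphical and finite linear sources~\cite{CZ}. Chan, Mukherjee, Kashyap and Zhou~\cite{CMKZ} solved the PIN model under a limit on the total rate, and found the full rate region for trees. Zhou and Chan~\cite{ZC} found the region for minimally connected hypergraphs, showed that linear non-interactive discussion attains it, and asked for the region of the general PIN model. Chan~\cite{Chan19} then solved the total-rate problem for all hypergraphical sources by a linear program. He also gave an outer bound, with an auxiliary variable, for individual rates and general sources.

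For finite linear sources, the best linear one-shot schemes were studied in~\cite{CKVZ}, whose authors expected linear discussion to be optimal asymptotically. Chan~\cite[Sec.~I]{Chan19} records as unsolved the conjecture that \emph{compressed secret key agreement}~\cite{Chan17} is optimal for these sources, and notes that it implies the optimality of linear discussion. In that scheme each user compresses his own observation, and the users then attain omniscience of the compressed source by non-interactive discussion. Linear codes were known to be suboptimal in a one-shot model~\cite{CH}, but that gap disappears asymptotically by~\cite{Chan19}.

In this paper we first determine the rate region of every hypergraphical source, with a strong converse whose remainder is bounded. For the PIN model the region is given by spanning tree packings with degree constraints, which answers the question in~\cite{ZC}. Our formula is the individual-rate form of Chan's linear program, and its asymptotic converse can also be obtained by evaluating his outer bound. The larger step beyond~\cite{Chan19} concerns finite linear sources. We show that linear discussion is not optimal for them within any constant factor, that compressed secret key agreement is not optimal even with nonlinear multi-letter compression, and that no algorithm decides membership in their rate region. The counterexamples need neither helpers nor individual rate limits.

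Several tools are borrowed. The strong converse uses a change of measure as in~\cite{TW}. The gap for linear discussion starts from the two-characteristic set systems of Alon~\cite{Alon}, which Lubetzky and Stav~\cite{LS} applied to index coding. We amplify it with a multiplicative rank bound in the spirit of~\cite{BC}. The passage from matroids to index coding follows~\cite{ESG,BKL}, and the non-Fano obstruction is familiar from~\cite{DFZ}. What we add is an embedding of these problems into key generation that is valid for arbitrary interactive discussion, the amplification, and a rigidity argument for non-interactive discussion.

Section~\ref{sec:problem} sets up the model and Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:results} states our theorems, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:con} describes what remains open. The lemmas are proved in the appendices.

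\section{Problem Formulation}\label{sec:problem}

Each user $i$ in a finite set $V$ observes $n$ i.i.d.\ samples $\rZ_i^n$ of one component of a source $\rZ_V$, together with a private random variable $\rU_i$. The $\rU_i$ are independent of each other and of the source, and may be taken finite-valued. Sans serif letters denote random variables, and the matching italic letters their alphabets.

The discussion is a sequence of messages $\rF_{(1)},\rF_{(2)},\dots$ whose senders and alphabets are fixed in advance. If user $i$ sends $\rF_{(t)}$, it is a function of $(\rU_i,\rZ_i^n)$ and the past $\rF^{t-1}$. We write $\rF_i$ for all messages of user $i$ and $\rF$ for the whole transcript. The discussion is \emph{non-interactive} if each $\rF_i$ is a function of $(\rU_i,\rZ_i^n)$ alone. The number of rounds may grow with $n$, although our schemes use at most two.

A set $A\subseteq V$ of at least two \emph{active} users must recover a key $\rK$, and the other users are helpers. For some decoders $\psi_i$, we require
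\begin{align}
\Pr\{\exists i\in A:\ \rK\ne\psi_i(\rU_i,\rZ_i^n,\rF)\}&\le\epsilon_n,\label{eq:rec}\\
\log|K|-H(\rK|\rF)&\le n\delta_n.\label{eq:sec}
\end{align}
The \emph{rate region} $\mathscr R$ consists of the nonnegative tuples $(\rk,r_V)$ for which some sequence of schemes has $\epsilon_n,\delta_n\to0$ and
\[
\liminf\tfrac1n\log|K|\ge\rk,\qquad \limsup\tfrac1n\log|F_i|\le r_i\quad(i\in V).
\]
A scheme is \emph{perfect} if $\epsilon_n=\delta_n=0$. For any vector $r$, put $r(B)=\sum_{i\in B}r_i$. The secrecy capacity $\CS(\infty)$ is the largest $\rk$ in $\mathscr R$. The \emph{communication complexity} $\RS$ is the infimum of $r(V)$ over the points of $\mathscr R$ with $\rk=\CS(\infty)$.

\begin{definition}
A \emph{hypergraphical source} is given by a hypergraph $(V,E,\xi)$, in which edge $e$ covers a nonempty set $\xi(e)\subseteq V$, and by independent uniform strings $\rX_e$ of $w_e$ bits. User $i$ observes $\rZ_i=(\rX_e:i\in\xi(e))$. It is a \emph{PIN} if $|\xi(e)|=2$ for all $e$.
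\end{definition}

\begin{definition}
A \emph{finite linear source} over $\F_p$, with $p$ prime, is one in which every $\rZ_i$ is a linear function of the same uniform vector over $\F_p$. A discussion is \emph{linear} if the $\rU_i$ and the messages are vectors over $\F_p$ and the encoders are linear. The key and the decoders are unrestricted.
\end{definition}

For finite linear sources we take $A=V$ and logarithms to base $p$. Otherwise logarithms are binary. Let $\Rni$ and $\Rlin$ be the values of $\RS$ when only non-interactive and only linear discussion, respectively, are allowed. Deleting from each linear message its term in $\rF^{t-1}$ gives an equivalent non-interactive transcript. Hence $\RS\le\Rni\le\Rlin$.

\section{Preliminaries}\label{sec:prelim}

We begin with a standard fact about interaction. By the chain rule, the increment
\[
I(\rA\wedge\rB|\rC,\rF^t)-I(\rA\wedge\rB|\rC,\rF^{t-1})
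\]
is at most $I(\rF_{(t)}\wedge\rA|\rB,\rC,\rF^{t-1})$, and likewise with $\rA$ and $\rB$ exchanged. This gives the following.

\begin{proposition}\label{pro:int}
The increment is at most $I(\rF_{(t)}\wedge\rA,\rB,\rC|\rF^{t-1})$. It is at most zero if $\rF_{(t)}$ is a function of $(\rA,\rC,\rF^{t-1})$ or of $(\rB,\rC,\rF^{t-1})$.
\end{proposition}

\begin{proposition}[Edmonds~\cite{Edmonds}]\label{pro:edm}
Let $j$ be a vertex of a directed multigraph. If at least $k$ arcs leave every proper vertex subset containing $j$, then there are $k$ arc-disjoint spanning arborescences directed away from $j$.
\end{proposition}

For a finite set $G$, the closure of the set of functions $T\mapsto H(\Xi_T)$, over all finite-valued random vectors $(\Xi_a)_{a\in G}$, is a convex cone~\cite{ZY}. It therefore contains the functions $T\mapsto H(\Xi_T|\rW)/n$. A matroid is \emph{almost entropic} if its rank function lies in this cone. Deleting loops does not affect this property.

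\begin{proposition}[Yashfe~\cite{Yashfe}]\label{pro:yas}
No algorithm decides whether a given finite matroid is almost entropic.
\end{proposition}

The Ruzsa distance between random vectors over $\F_2$ is $d[\rA;\rB]=H(\rA'+\rB')-\frac12H(\rA)-\frac12H(\rB)$, where $\rA',\rB'$ are independent copies. It is symmetric and satisfies the triangle inequality. It does not increase under linear maps, and $|H(\rA)-H(\rB)|\le2d[\rA;\rB]$; see~\cite{GGMT}. We use the entropic polynomial Freiman--Ruzsa theorem in the following form.

\begin{proposition}[Gowers, Green, Manners and Tao~{\cite[Thm.~1.8]{GGMT}}]\label{pro:pfr}
For every random vector $\rA$ in a finite-dimensional space over $\F_2$, there is a subspace $L$ such that $2d[\rA;\rU_L]\le11\,d[\rA;\rA]$, where $\rU_L$ is uniform on $L$.
\end{proposition}

\section{Main Results}\label{sec:results}

Consider first a hypergraphical source. Put $E[B]=\{e:\xi(e)\subseteq B\}$, and for $r_V\ge0$ define
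\begin{equation}\label{eq:LP}
\Phi(r_V)=\max\left\{x(E)-s(V)\ \middle|\
\begin{array}{l}
0\le x_e\le w_e\ \ (e\in E),\quad 0\le s_i\le r_i\ \ (i\in V),\\
s(B)\ge x(E[B])\ \text{ for all }B\subseteq V\text{ with }A\not\subseteq B
\end{array}\right\}.
\end{equation}
This function is nondecreasing, concave and piecewise linear. Since $s(B)-x(E[B])$ is submodular in $B$, the ellipsoid method computes it in polynomial time.

\begin{theorem}\label{thm:region}
For every hypergraphical source and every set of active users,
\[
\mathscr R=\{(\rk,r_V)\ge0:\ \rk\le\Phi(r_V)\}.
\]
Every rational point of $\mathscr R$ is attained at a finite block length by a perfect scheme with linear non-interactive discussion and no private randomization.
\end{theorem}

To see the inequalities of~\cite{ZC} in \eqref{eq:LP}, let $A=V$ and suppose that deleting the vertices in $B$ leaves $\kappa\ge2$ components. Summing the constraints for their complements gives $(\kappa-1)s(V)+s(B)\ge(\kappa-1)x(E)$, and so $r(B)\ge(\kappa-1)\rk$. The attainability at block length one shown in~\cite{ZC} is special to that class, and we do not claim it here.

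Tolerating constant error and leakage gains only a bounded number of key bits.

\begin{theorem}\label{thm:strong}
Fix a hypergraphical source, rates $r_V$, and $\epsilon,\delta\ge0$ with $\epsilon+\delta<1$. Consider schemes with $\log|F_i|\le nr_i$ for all $i$, error probability at most $\epsilon$, and $P_{\rK\rF}$ within total variation distance $\delta$ of $\mathrm{Unif}(K)\times P_{\rF}$. The largest value of $\log|K|$ among them is $n\Phi(r_V)+O(1)$.
\end{theorem}

For graphs the region has a combinatorial form. Let $d_T(i)$ be the degree of $i$ in a spanning tree $T$.

\begin{corollary}\label{cor:pin}
For a PIN with $A=V$, we have $(\rk,r_V)\in\mathscr R$ iff there are weights $\eta_T\ge0$ on the spanning trees such that
\[
\sum_T\eta_T=\rk,\qquad\sum_{T\ni e}\eta_T\le w_e\ \ (e\in E),\qquad\sum_T\eta_T\,[d_T(i)-1]\le r_i\ \ (i\in V).
\]
\end{corollary}

\begin{example}
Take a triangle with one bit on each edge, and let $\eta_i$ be the weight of the tree centered at $i$. The constraints are $\eta_i\le r_i$ and $\eta_i+\eta_j\le1$ for $i\ne j$. Hence $\Phi(r_V)=\min\{r_1+r_2+r_3,\ 1+\min_ir_i,\ 3/2\}$.
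\end{example}

We turn to finite linear sources. The next three theorems show that linearity, non-interactivity and the linear program, respectively, are lost.

\begin{theorem}\label{thm:gap}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] There are a constant $c>0$ and finite linear sources over $\F_p$, with arbitrarily many users, for which $\Rlin\ge|V|^c\,\Rni\ge|V|^c\,\RS>0$.
\item[(ii)] Every finite linear source over $\F_p$ has $\Rlin\le|V|^3\RS$.
\end{enumerate}
\end{theorem}

Thus the worst loss from linear discussion is $|V|^{\Theta(1)}$. Part (i) carries over to $\F_{p^b}$: the same matrices then define $b$ independent copies of the source, and $\F_{p^b}$-linear maps are $\F_p$-linear.

\begin{theorem}\label{thm:int}
There is a finite linear source over $\F_2$ with $126$ users for which $\CS(\infty)=1$ and $\RS=66<\Rni$.
\end{theorem}

Compressed secret key agreement is non-interactive whatever compression is used. Theorem~\ref{thm:int} therefore disproves the conjecture in~\cite{Chan19} even when nonlinear multi-letter compression is allowed.

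\begin{theorem}\label{thm:und}
No algorithm decides, given a finite linear source over $\F_2$ and an integer $R$, whether $\RS\le R$. No algorithm decides, given such a source and an integer tuple, whether the tuple lies in $\mathscr R$.
\end{theorem}

In particular, $\mathscr R$ has no description by a rational linear program, of any size, that can be computed from the source.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:region} and~\ref{thm:strong}: Converse}

Both converses follow from one finite-length bound, proved in Appendix~\ref{app:oneshot}.

\begin{lemma}\label{lem:oneshot}
Consider any scheme for a hypergraphical source. Suppose that, with probability at least $2^{-\Delta}$, all active users recover $\rK$ and $P_{\rK|\rF}(\rK|\rF)\le2^{-\lambda}$. Then
\[
\lambda\le n\Phi(r'_V)+(|V|+1)\Delta,\qquad\text{where } r'_i=(\log|F_i|+\Delta)/n.
\]
\end{lemma}

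For Theorem~\ref{thm:region}, put $\mathsf J=\log|K|+\log P_{\rK|\rF}(\rK|\rF)$. Then $\E\,\mathsf J\le n\delta_n$ by \eqref{eq:sec}, and $\Pr\{\mathsf J<-t\}\le2^{-t}$ for $t\ge0$. Hence $\E\max\{\mathsf J,0\}\le n\delta_n+2$, and $\mathsf J\le4(n\delta_n+2)$ with probability at least $3/4$. Once $\epsilon_n\le1/4$, the lemma applies with $\Delta=1$ and $\lambda=\log|K|-4(n\delta_n+2)$. Dividing by $n$ and using the continuity and monotonicity of $\Phi$ gives $\rk\le\Phi(r_V)$.

For Theorem~\ref{thm:strong}, put $\gamma=(1-\epsilon-\delta)/2$ and $2^\lambda=\gamma|K|$. For each transcript, at most $2^\lambda$ keys have conditional probability above $2^{-\lambda}$. The set of such key--transcript pairs has probability at most $\gamma$ under $\mathrm{Unif}(K)\times P_{\rF}$, and hence at most $\gamma+\delta$ under $P_{\rK\rF}$. The lemma thus applies with $\Delta=\log(1/\gamma)$. Since $\Phi$ is Lipschitz, $\log|K|\le n\Phi(r_V)+O(1)$.

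\subsection{Proof of Theorems~\ref{thm:region} and~\ref{thm:strong}: Achievability}

We discard part of each edge variable and attain omniscience of the rest, as in~\cite{CH,Chan19}. Let $(x,s)$ be optimal in \eqref{eq:LP}, and fix $b$ with $2^b>|A|$. Put $n'=n-n_0$, where the constant $n_0\ge0$ satisfies $n_0s_i\ge b$ whenever $s_i>0$.

From $\rX_e^n$ keep $\hat x_e=\lfloor n'x_e/b\rfloor$ symbols of $\F_{2^b}$. User $i$ sends $\hat s_i=\lceil n's_i/b\rceil$ linear combinations of the kept symbols that he sees, which costs at most $nr_i$ bits. For now, regard the coefficients as distinct indeterminates.

Fix $j\in A$, and join each symbol unknown to $j$ to the combinations whose senders see it. Given a set $D$ of such symbols, let $B$ be the set of users who see at least one of them. Since $j\notin B$, the set $D$ has $\hat s(B)\ge\hat x(E[B])\ge|D|$ neighbors. By Hall's theorem, some matching covers the unknown symbols. The corresponding minor is a nonzero polynomial of degree at most one in each coefficient.

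The product of these minors over $j\in A$ has degree less than $2^b$ in each coefficient, so it is nonzero at some point over $\F_{2^b}$. With these coefficients, every active user recovers all kept symbols. Extend a basis of the transmitted forms to a basis of all forms in the kept symbols, and take the added forms as the key. This key is perfect, and its length is at least
\[
b[\hat x(E)-\hat s(V)]=n\Phi(r_V)-O(1).
\]
If $r_V$ is rational, choose $(x,s)$ rational, $n_0=0$, and $n$ such that no rounding occurs. The key length is then at least $n\Phi(r_V)$. \qed

\subsection{Proof of Corollary~\ref{cor:pin}}

Given the weights, set $x_e=\sum_{T\ni e}\eta_T$ and $s_i=\sum_T\eta_T[d_T(i)-1]$. Then $x(E)-s(V)=\rk$. For $B\ne V$, rooting $T$ outside $B$ shows that at least $|B|$ edges of $T$ meet $B$. Hence $\sum_{i\in B}[d_T(i)-1]\ge|T\cap E[B]|$, and $(x,s)$ is feasible in \eqref{eq:LP}.

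Conversely, both regions are rational polyhedra, so we may assume that $r_V$ and an optimal pair $(x,s)$ are rational. Scale $(x,s)$ to be integral and put $k=x(E)-s(V)$. Fix a root $j$, and let $t_j=s_j+k$ and $t_i=s_i$ for $i\ne j$. Then $t(B)\ge x(E[B])$ for all $B$, with equality for $B=V$.

By Hall's theorem, the multigraph with $x_e$ copies of each edge $e$ has an orientation with out-degrees $t_i$. The number of arcs leaving a proper subset $B\ni j$ is $t(B)-x(E[B])\ge k$. Proposition~\ref{pro:edm} gives $k$ disjoint spanning arborescences. In each, $j$ has out-degree $d_T(j)$ and every other $i$ has out-degree $d_T(i)-1$. Summing over them gives $\sum_T[d_T(i)-1]\le s_i$ for all $i$. Undoing the scaling, and lowering the weights if necessary, completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:gap}, Part (i)}

All our counterexamples have the following form.

\begin{definition}
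Take a hypergraph $(V_1,E,\xi)$ and a matrix $M\in\F_p^{m\times E}$ with columns $M_e$. Let $\rS$ and $\rX_e$, $e\in E$, be independent and uniform on $\F_p$. Put $(\rY_1,\dots,\rY_m)^{\top}=M\rX_E$ and $\rY_0=0$. The associated \emph{summation source} has two kinds of users. Each \emph{speaker} $i\in V_1$ observes $\rS$ and $(\rX_e:i\in\xi(e))$. Each \emph{listener} $j\in\{0,\dots,m\}$ observes $\rT_j=\rS+\rY_j$.
\end{definition}

Listeners are allowed to speak. From now on, $\rS,\rX,\rY,\rT$ stand for blocks of $n$ samples, and we put
\[
\rQ=(\rS,\rU_{V_1}),\qquad\rO=(\rQ,\rX_E).
\]
Any discussion that depends only on $\rX_E$ and determines $\rY$ makes $\rS$ a perfect key of rate one. The next lemma, proved in Appendix~\ref{app:red}, shows that every capacity-achieving scheme must essentially compute $\rY$ without help from the listeners.

\begin{lemma}\label{lem:red}
A summation source has $\CS(\infty)=1$. Along any sequence of schemes with $\epsilon_n,\delta_n\to0$ and key rate tending to one:
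\begin{enumerate}
\item[(a)] $H(\rY|\rF,\rS)=o(n)$;
\item[(b)] the sum of $I(\rF_{(t)}\wedge\rO|\rF^{t-1})$ over the listeners' messages is $o(n)$;
\item[(c)] if the discussion is non-interactive, then $H(\rY|\rF_{V_1},\rQ)=o(n)$.
\end{enumerate}
\end{lemma}

For linear discussion this yields a lower bound that is multiplicative under tensor products. It is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
Let $N_i$ $(i\in V_1)$ and $N'_e$ $(e\in E)$ be subspaces of a finite-dimensional space over $\F_p$. Suppose that $\dim N_i\le\kappa$ for all $i$, and $N'_e\subseteq N_i$ whenever $i\in\xi(e)$. Then
\[
\Rlin\ge\frac1\kappa\dim\sum_{e\in E}\langle M_e\rangle\otimes N'_e.
\]
\end{lemma}

\emph{The base source.} Let $J$ be the family of $(p+1)$-subsets of $\{1,\dots,v\}$, and put
\[
m=\binom v{p+1},\qquad u=\sum_{t=0}^{p-1}\binom vt.
\]
Fix $v$ so large that $m>uv$. For each $j\in J$ there are two symbols $\rX_j,\rX'_j$, and $\rY_j=\rX_j+\rX'_j$. The speakers are a \emph{hub}, who sees all the $\rX_j$, and one speaker for each $j\in J$. Speaker $j$ sees $\rX'_j$ and those $\rX_{j'}$ for which $p$ divides $|j\cap j'|$.

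Let $\mathbf 1_j\in\F_p^v$ be the indicator vector of $j$. In $\F_p^v\oplus\F_p$, set
\[
N_{\mathrm{hub}}=\F_p^v\oplus0,\qquad N_j=\mathbf 1_j^\perp\oplus\F_p.
\]
Assign $\langle\mathbf 1_j\rangle\oplus0$ to the symbol $\rX_j$ and $N_j$ to the symbol $\rX'_j$. The hypotheses of Lemma~\ref{lem:rank} hold with $\kappa=v$. Both symbols have the $j$th unit vector as their column in $M$. Their two subspaces span $\F_p^v\oplus\F_p$, because $\mathbf 1_j\cdot\mathbf 1_j=1$. The sum in the lemma therefore has dimension $m(v+1)$.

Now let $\ell>p$ be a prime, and regard the zero--one matrix $M$ as a matrix over $\F_\ell$. Define
\[
\Gamma_{jj'}=\frac1{p!}\prod_{t=1}^{p-1}\bigl(|j\cap j'|-t\bigr)\in\F_\ell.
\]
We have $\Gamma_{jj}=1$, and an off-diagonal entry can be nonzero only if $|j\cap j'|\in\{0,p\}$. Each row is a multilinear polynomial of degree at most $p-1$ in the indicator vector of $j'$, so $\Gamma$ has rank at most $u$. Consider the formal identity
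\[
X_j+X'_j=\sum_{j'}\Gamma_{jj'}X_{j'}+\Bigl(X'_j-\sum_{j'\ne j}\Gamma_{jj'}X_{j'}\Bigr).
\]
Give the first term to the hub and the second to speaker $j$. This writes $M=\sum_{i\in V_1}M^{(i)}$ over $\F_\ell$, where $M^{(i)}$ is supported on the columns seen by speaker $i$, and the ranks sum to at most $m+u$.

\emph{Tensor powers.} Take the summation source with speakers $V_1^k$, edges $E^k$, incidence $\xi(e_1,\dots,e_k)=\prod_t\xi(e_t)$, and matrix $M^{\otimes k}$. It has $(m+1)^k+m^k+1\le2(m+1)^k$ users. Tensor products of the above subspaces satisfy Lemma~\ref{lem:rank} with $\kappa=v^k$, and their sum is the $k$th tensor power of the base sum. Hence
\begin{equation}\label{eq:linlb}
\Rlin\ge(m+m/v)^k.
\end{equation}

For a nonlinear scheme, choose a prime $\ell$ with $2^kp<\ell<2^{k+1}p$. The speakers read their symbols as integers in $\{0,\dots,p-1\}$. Speaker $(i_1,\dots,i_k)$ applies $M^{(i_1)}\otimes\dots\otimes M^{(i_k)}$ modulo $\ell$, which involves only symbols that he sees. He announces the result in a basis of the column space of that matrix. In total, at most $(m+u)^k$ symbols of $\F_\ell$ are sent.

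The results add up to $M^{\otimes k}\rX$ modulo $\ell$. Each row of $M^{\otimes k}$ has $2^k$ ones, so the integer sums are less than $\ell$. The discussion thus determines them, and hence $\rY$. Since $\log_p\ell\le k+2$,
\begin{equation}\label{eq:niub}
\Rni\le(k+2)(m+u)^k.
\end{equation}
Put $\theta=(m+m/v)/(m+u)>1$. By \eqref{eq:linlb} and \eqref{eq:niub}, $\Rlin\ge|V|^c\Rni$ for any $c<\log\theta/\log(m+1)$ and all large $k$. Finally, $\RS>0$ by \eqref{eq:linlb} and part (ii). \qed

\subsection{Proof of Theorem~\ref{thm:gap}, Part (ii)}

Let $L_i$ be the space of linear forms observed by user $i$, and put $g=\dim\bigcap_iL_i$. If $\rA$ and $\rB$ are conditionally independent given a common function $\rC$ of both, then for any $\rW$,
\[
I(\rW\wedge\rA)+I(\rW\wedge\rB)\le I(\rW\wedge\rA,\rB)+I(\rW\wedge\rC)\le H(\rW)+I(\rW\wedge\rC).
\]
Two spaces of forms are conditionally independent given their intersection, and appending independent private variables preserves this. Adding the users one at a time gives, for $\rW=(\rK,\rF)$,
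\[
\sum_iI(\rW\wedge\rU_i,\rZ_i^n)\le(|V|-1)H(\rW)+ng.
\]
By Fano's inequality, each term on the left is at least $H(\rK|\rF)-o(n)$. Since $H(\rW)=H(\rK|\rF)+H(\rF)$, we obtain $\CS(\infty)-g\le(|V|-1)\RS$.

The source splits into its common part, which is a key at no cost, and an independent finite linear source of capacity $\CS(\infty)-g$. That capacity is attained by a perfect linear non-interactive scheme with a linear key~\cite{Chan11,CKVZ}. In it, user $j$ decodes by a rule $\rK=D_j\rZ_j^n+\sum_iD_{ji}\rF_i$. Let user $i$ send only the vectors $D_{ji}\rF_i$ for $j\in V$, each of which has the length of the key. Recovery and secrecy are preserved, so $\Rlin\le|V|^2(\CS(\infty)-g)\le|V|^3\RS$. \qed

\subsection{Proof of Theorem~\ref{thm:und}}

Let $\rho$ be the rank function of a loopless matroid on a set $G$. Let $J$ be the set of pairs $j=(a,C)$ with $C$ a circuit and $a\in C$, and put $m=|J|$.

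We form a summation source over $\F_2$ with symbols $\rX_a$ $(a\in G)$ and $\rX'_j$ $(j\in J)$. A hub sees $\rX=(\rX_a)_{a\in G}$. For $j=(a,C)$, speaker $j$ sees $\rX'_j$ and $\rX_{C\setminus a}$, and $\rY_j=\rX_a+\rX'_j$. The variables $\rX,\rY,\rQ$ are independent, and $\rX$ is uniform on $\Omega=(\F_2^n)^G$. Put
\[
R^*=m+|G|-\rho(G).
\]

\begin{proposition}\label{pro:mat}
This source has $\RS\ge R^*$, with equality iff the matroid is almost entropic.
\end{proposition}

\begin{proof}
We first record an observation. Suppose that a random variable $\rW$ satisfies
\begin{equation}\label{eq:dec}
H(\rX_a|\rX_{C\setminus a},\rW)=o(n)\quad\text{for all }(a,C)\in J.
\end{equation}
Choosing a basis of $T\subseteq G$ and using fundamental circuits gives $H(\rX_T|\rW)\le n\rho(T)+o(n)$. Suppose also that
\begin{equation}\label{eq:tight}
I(\rX\wedge\rW)\le n[|G|-\rho(G)]+o(n).
\end{equation}
Extending a basis of $T$ to one of $G$ gives $H(\rX|\rW)\le H(\rX_T|\rW)+n[\rho(G)-\rho(T)]+o(n)$. Therefore
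\begin{equation}\label{eq:rank}
H(\rX_T|\rW)=n\rho(T)+o(n)\quad\text{for all }T\subseteq G.
\end{equation}

\emph{Converse.} Take schemes as in Lemma~\ref{lem:red}, and let $\rW=(\rF,\rQ,\rY)$. By Lemma~\ref{lem:red}(a),
\begin{equation}\label{eq:cost}
H(\rF)\ge I(\rF\wedge\rY|\rQ)+I(\rF\wedge\rX|\rQ,\rY)=mn+I(\rX\wedge\rW)-o(n).
\end{equation}
For $j=(a,C)$, consider
\[
I(\rX'_j\wedge\rX,\rX'_{J\setminus j}\,|\,\rQ,\rX_{C\setminus a},\rF^t).
\]
This is zero at $t=0$. By Proposition~\ref{pro:int} and Lemma~\ref{lem:red}(b), the speakers never increase it, and the listeners increase it by $o(n)$ in total. Hence
\[
H(\rX'_j|\rQ,\rX_{C\setminus a},\rF)\le H(\rX'_j|\rQ,\rX,\rX'_{J\setminus j},\rF)+o(n)\le H(\rY|\rQ,\rF)+o(n)=o(n).
\]
Since $\rX_a=\rX'_j+\rY_j$, condition \eqref{eq:dec} holds. Thus $H(\rX|\rW)\le n\rho(G)+o(n)$, and \eqref{eq:cost} gives $\RS\ge R^*$.

If $\RS=R^*$, choose the schemes with total rate tending to $R^*$. Then \eqref{eq:cost} gives \eqref{eq:tight}, and \eqref{eq:rank} shows that the matroid is almost entropic.

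\emph{Achievability.} Suppose that the matroid is almost entropic. Given $\varepsilon>0$, choose $\Xi_G$ with rational probabilities such that $|H(\Xi_T)-\rho(T)|<\varepsilon$ for all $T$. For suitable $n$, its type class $\mathcal T$ has $2^{nH(\Xi_G)-o(n)}$ elements.

On $\mathcal T$, component $a$ takes at most $2^{n(1+\varepsilon)}$ values. Encode it injectively by $n$ main bits and $\lceil\varepsilon n\rceil$ extra bits. For $(a,C)\in J$, once the components in $C\setminus a$ are given, component $a$ takes at most $2^{2\varepsilon n}$ values. Label each element of $\mathcal T$ by the position of its component $a$ in that list.

Pass to a largest subset of $\mathcal T$ on which all extra bits and all labels are constant. Its main bits form a code $\mathcal C\subseteq\Omega$ of size at least $2^{n(\rho(G)-O(\varepsilon))}$. For every $(a,C)\in J$, codewords that agree on $C\setminus a$ also agree on $a$.

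A random choice shows that $O(n)|\Omega|/|\mathcal C|$ translates of $\mathcal C$ cover $\Omega$. The hub names one that contains $\rX$, at rate $|G|-\rho(G)+O(\varepsilon)$. Each speaker $j=(a,C)$ then finds $\rX_a$ and announces $\rY_j$, at rate one. The total rate is $R^*+O(\varepsilon)$.
\end{proof}

The source and $R^*$ are computable from the matroid, so Proposition~\ref{pro:yas} gives the first assertion of Theorem~\ref{thm:und}. For the second, take $\rk=1$, rate $|G|-\rho(G)$ for the hub, rate one for the other speakers, and rate zero for the listeners. The proof above, with $\varepsilon\to0$, shows that this tuple lies in $\mathscr R$ iff the matroid is almost entropic. \qed

\subsection{Proof of Theorem~\ref{thm:int}}

We keep the source of the previous subsection. A \emph{binary rank function} on $G$ is a function $T\mapsto\dim\sum_{a\in T}L_a$, where the $L_a$ are subspaces over $\F_2$. We will show that
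\begin{equation}\label{eq:claim}
\Rni=R^*\ \Longrightarrow\ \rho\text{ lies in the closed convex cone generated by binary rank functions.}
\end{equation}

For functions $f,f'$ on $\Omega$, put $(\tau_zf)(x)=f(x+z)$ and
\[
\dist(f,f')=H(f(\rX)|f'(\rX))+H(f'(\rX)|f(\rX)).
\]
This distance satisfies the triangle inequality and is invariant under a common translation. The distance between two tuples of functions is at most the sum of the distances between their components. The next lemma, proved in Appendix~\ref{app:rigid}, says that a nearly translation-invariant partition behaves like a partition into cosets.

\begin{lemma}\label{lem:rigid}
Let $f$ be a function on $\Omega$, and put $\sigma(f)=\E_z\dist(\tau_zf,f)$ with $z$ uniform on $\Omega$. There is a subspace $L\subseteq\Omega$ such that $|H(\pi\rX|f(\rX))-\dim\pi L|\le24\,\sigma(f)$ for every linear map $\pi$ on $\Omega$.
\end{lemma}

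Suppose that $\Rni=R^*$, and take non-interactive schemes with key rate tending to one and total rate tending to $R^*$. Then $\rW=(\rF,\rQ,\rY)$ satisfies \eqref{eq:tight} and \eqref{eq:rank}. Below, $\rF_j$ is the message of speaker $j=(a,C)$.

\emph{Step 1: The messages on a circuit nearly determine each other.} Given $(\rQ,\rX_{C\setminus a})$, the pair $(\rX'_j,\rF_j)$ is independent of $(\rX,\rX'_{J\setminus j})$. By Lemma~\ref{lem:red}(c),
\[
H(\rX'_j|\rF_j,\rQ,\rX_{C\setminus a})=H(\rX'_j|\rF_{V_1},\rQ,\rX,\rX'_{J\setminus j})=o(n).
\]
Consequently,
\begin{equation}\label{eq:own}
H(\rX_a|\rF_j,\rX_{C\setminus a},\rQ,\rY)=o(n),
\end{equation}
and so $H(\rF_j|\rQ,\rY)\ge n-o(n)$.

Given $(\rQ,\rY)$, the messages $\rF_{(a,C)}$ with $a\in C$ are functions of $\rX_C$. Their joint conditional entropy is therefore at most $I(\rX_C\wedge\rW)$, which is $n+o(n)$ by \eqref{eq:rank}. It follows that
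\begin{equation}\label{eq:same}
H(\rF_j|\rF_{j'},\rQ,\rY)=o(n)\quad\text{whenever $j$ and $j'$ have the same circuit.}
\end{equation}

\emph{Step 2: Translation invariance.} For $y\in\F_2^n$, let $y^{(a)}\in\Omega$ have $y$ in component $a$ and zero elsewhere. Since $\rX'_j=\rX_a+\rY_j$, we can write $\rF_j=f_j(\rX)$ with
\[
f_j=\tau_{\rY_j^{(a)}}\phi_j.
\]
Here the function $\phi_j$ is determined by $\rQ$ and depends only on the components in $C$. The expectations below include the average over $(\rQ,\rY)$.

By \eqref{eq:same}, $\E\dist(f_j,f_{j'})=o(n)$ when $j$ and $j'$ have the same circuit. Each circuit has at least two elements, so we may take $j'\ne j$. Replacing $\rY_j$ by $\rY_j+y$, for an independent uniform $y$, preserves the law of $(\rQ,\rY)$. It translates $f_j$ by $y^{(a)}$ and leaves $f_{j'}$ unchanged. Thus $\E\dist(\tau_{y^{(a)}}f_j,f_{j'})=o(n)$, and hence $\E\dist(\tau_{y^{(a)}}f_j,f_j)=o(n)$.

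For every $j'$ with circuit $C$, we then have
\[
\E\dist(\tau_{y^{(a)}}f_{j'},f_{j'})\le2\,\E\dist(f_j,f_{j'})+\E\dist(\tau_{y^{(a)}}f_j,f_j)=o(n).
\]
If the circuit of $j'$ does not contain $a$, the left side is zero. Translating one component at a time now shows that $f=(f_j)_{j\in J}$ satisfies $\E\,\sigma(f)=o(n)$.

\emph{Step 3: Passing to subspaces.} The variable $\rW'=(f(\rX),\rQ,\rY)$ satisfies \eqref{eq:dec} by \eqref{eq:own}. It satisfies \eqref{eq:tight} because it is a function of $\rW$. It therefore satisfies \eqref{eq:rank}. Apply Lemma~\ref{lem:rigid} for each value of $(\rQ,\rY)$, and let $\pi_T$ be the projection onto the components in $T$. The resulting random subspace $L$ obeys
\[
\E\dim\pi_TL=H(\rX_T|\rW')+o(n)=n\rho(T)+o(n).
\]
Each function $T\mapsto\dim\pi_TL$ is a binary rank function: take $L_a$ to be the span of the coordinate forms of component $a$, restricted to $L$. This proves \eqref{eq:claim}.

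\emph{Step 4: The non-Fano matroid.} Take the rank-three matroid on $\{1,\dots,7\}$ whose circuits of size three are
\[
124,\quad135,\quad236,\quad347,\quad257,\quad167.
\]
It has $35-6\cdot4=11$ further circuits, all of size four. Hence $m=62$, $R^*=66$ and $|V|=2(m+1)=126$. The matroid is representable over $\F_3$, and so is almost entropic. Proposition~\ref{pro:mat} gives $\RS=66$.

Suppose that $\Rni=66$. By \eqref{eq:claim} and taking direct sums, there are binary subspaces with $\dim\sum_{a\in T}L_a=N\rho(T)+o(N)$ as $N\to\infty$. Pass successively to subspaces of codimension $o(N)$ so that:
\begin{itemize}
\item the sum $L_1+L_2+L_3$ is direct;
\item $L_4\subseteq L_1+L_2$, $L_5\subseteq L_1+L_3$ and $L_6\subseteq L_2+L_3$;
\item $L_7\subseteq(L_3+L_4)\cap(L_2+L_5)\cap(L_1+L_6)$ and $L_7\cap L_3=0$.
\end{itemize}
Write $z\in L_7$ as $z_1+z_2+z_3$ with $z_a\in L_a$. Then $(z_1+z_2,\,z_1+z_3,\,z_2+z_3)$ lies in $L_4\times L_5\times L_6$. This triple depends injectively on $z$, and its entries sum to zero in characteristic two. Hence $\dim(L_4+L_5+L_6)\le2N+o(N)$, which contradicts $\rho(\{4,5,6\})=3$. Therefore $\Rni>66$. \qed

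\section{Conclusion}\label{sec:con}

For hypergraphical sources, one linear program gives the whole rate region and the optimal key length up to a bounded term, and linear non-interactive discussion suffices. For finite linear sources, both nonlinearity and interaction can help, and the region is undecidable.

We have not found the exponent of the worst loss from linear discussion. For $p=2$, the choice $v=20$ gives $c=0.004$, while our upper bound has exponent three. Theorem~\ref{thm:und} concerns exact decisions, and leaves open whether $\RS$ can be approximated to any given accuracy. We also do not know the smallest number of users for which linear discussion fails.

\appendices

\section{Proof of Lemma~\ref{lem:oneshot}}\label{app:oneshot}

Let $\tilde P$ be the law $P$ conditioned on the event in the lemma, so that $D(\tilde P\|P)\le\Delta$. All entropies in this proof are taken under $\tilde P$.

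Treat the private variables as loops. That is, put $\bar E=E\sqcup V$, with $\Theta_e=\rX_e^n$ for $e\in E$ and $\Theta_i=\rU_i$ for $i\in V$. These variables are independent under $P$. Under $\tilde P$, the pair $\rW=(\rK,\rF)$ is a function of $\Theta$. Order $\bar E$, and for $e\in\bar E$ define
\[
c_e=\E_{\tilde P}[-\log P(\Theta_e)],\qquad y_e=c_e-H(\Theta_e|\Theta_{<e},\rW).
\]
For $S\subseteq\bar E$, we have $c(S)-H(\Theta_S)=D(\tilde P_{\Theta_S}\|P_{\Theta_S})\in[0,\Delta]$. In particular, $y_e\ge0$. For $e\in E$ we also have $y_e\le c_e=nw_e$. The chain rule gives
\[
y(\bar E)=c(\bar E)-H(\Theta)+H(\rW)\ge H(\rW).
\]
Let $S^c=\bar E\setminus S$. Since conditioning reduces entropy,
\begin{align*}
y(S)&\le c(S)-H(\Theta_S|\Theta_{S^c},\rW)\\
&=[c(\bar E)-H(\Theta)]-[c(S^c)-H(\Theta_{S^c})]+H(\rW|\Theta_{S^c})\\
&\le\Delta+H(\rW|\Theta_{S^c}).
\end{align*}

Let $h_i$ be the sum of $H(\rF_{(t)}|\rF^{t-1})$ over the messages of user $i$. Then $h(V)=H(\rF)$ and $h_i\le\log|F_i|$. Take a nonempty $B\subseteq V$ with $A\not\subseteq B$, and let $S=E[B]\sqcup B$. The variable $\Theta_{S^c}$ contains the data of all users outside $B$, one of whom is active. Hence
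\[
H(\rW|\Theta_{S^c})=H(\rF|\Theta_{S^c})\le h(B),
\]
and so $y(E[B])+y(B)\le h(B)+\Delta$.

Set $x_e=y_e/n$ for $e\in E$, and $s_i=(h_i+\Delta-y_i)/n$ for $i\in V$. The last inequality gives $s(B)\ge x(E[B])$. As $|A|\ge2$, it applies to singletons, so $0\le s_i\le r'_i$. Thus $(x,s)$ is feasible in \eqref{eq:LP} for $r'_V$, and
\[
n\Phi(r'_V)\ge y(\bar E)-H(\rF)-|V|\Delta\ge H(\rK|\rF)-|V|\Delta.
\]
Finally,
\[
H(\rK|\rF)=\E_{\tilde P}[-\log P_{\rK|\rF}(\rK|\rF)]-D(\tilde P_{\rK|\rF}\|P_{\rK|\rF}\,|\,\tilde P_{\rF})\ge\lambda-\Delta,
\]
which proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:red}}\label{app:red}

Key rate one is achievable, since the speakers can announce $\rX_E$. Now take any sequence of schemes with $\epsilon_n,\delta_n\to0$. Its key length is $O(n)$~\cite{CN04}, so the error terms in Fano's inequality are $o(n)$.

Fix a listener $j$, and let $\rU_j$ be his private variable. Apply Proposition~\ref{pro:int} with $\rA=\rU_j$, with $\rC=\rT_j$, and with $\rB$ consisting of $\rO$ and the other listeners' private variables. It gives
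\[
I(\rU_j\wedge\rO|\rT_j,\rF^t)=0\quad\text{for every }t.\tag{$*$}
\]
A speaker recovers $\rK$ from $(\rO,\rF)$, and listener $j$ recovers it from $(\rU_j,\rT_j,\rF)$. Therefore
\[
H(\rK|\rT_j,\rF)\le H(\rK|\rO,\rF)+I(\rU_j\wedge\rO|\rT_j,\rF)+H(\rK|\rU_j,\rT_j,\rF)=o(n).
\]
It follows that
\[
H(\rK|\rF)=I(\rK\wedge\rT_j|\rF)+o(n)=n-I(\rT_j\wedge\rF)-H(\rT_j|\rK,\rF)+o(n).
\]
Hence $\CS(\infty)=1$. If the key rate tends to one, then $I(\rT_j\wedge\rF)$ and $H(\rT_j|\rK,\rF)$ are both $o(n)$.

For (a), recall that $\rT_0=\rS$. Then
\[
H(\rY_j|\rF,\rS)=H(\rT_j|\rF,\rT_0)\le H(\rK|\rF,\rT_0)+H(\rT_j|\rK,\rF)=o(n).
\]

For (b), note that $\rT_j$ is a function of $\rO$. By $(*)$, each message of listener $j$ satisfies
\[
I(\rF_{(t)}\wedge\rO|\rF^{t-1})=I(\rF_{(t)}\wedge\rT_j|\rF^{t-1}).
\]
These terms sum to at most $I(\rF\wedge\rT_j)=o(n)$.

For (c), order the messages so that the listeners go first. By (b), their messages together have mutual information $o(n)$ with $\rO$. Since $(\rY,\rF_{V_1},\rQ)$ is a function of $\rO$, we get $H(\rY|\rF_{V_1},\rQ)\le H(\rY|\rF,\rQ)+o(n)=o(n)$. \qed

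\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

Take a sequence of linear schemes achieving key rate one, and make them non-interactive. Suppose that speaker $i$ sends $k_i$ symbols. Given $\rQ$, his message is equivalent to $\Lambda_i\rX_E$, where $\Lambda_i$ has $k_i$ rows and is supported on the columns that he sees.

By Lemma~\ref{lem:red}(c), the row space of $M\otimes I_n$ has dimension $o(n)$ modulo the sum of the row spaces of the $\Lambda_i$. Hence
\[
M\otimes I_n=\sum_iD_i\Lambda_i+D_*
\]
for some matrices $D_i$ with $k_i$ columns and some matrix $D_*$ of rank $o(n)$. Let $P_i$ and $P_*$ be their column spaces. The columns belonging to edge $e$ give
\[
\langle M_e\rangle\otimes\F_p^n\subseteq P_*+\sum_{i\in\xi(e)}P_i.
\]
Let $N$ be the ambient space of the lemma. Tensoring with $N'_e$ and summing over $e$ yields
\[
\sum_e\langle M_e\rangle\otimes\F_p^n\otimes N'_e\subseteq P_*\otimes N+\sum_iP_i\otimes N_i.
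\]
The left side has dimension $n\dim\sum_e\langle M_e\rangle\otimes N'_e$. The right side has dimension at most $\kappa\sum_ik_i+o(n)$. Dividing by $n\kappa$ proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

Write $\sigma=\sigma(f)$, and let $\hat\rX$ be an independent copy of $\rX$. The sum $\rZ=\rX+\hat\rX$ is uniform and independent of $\rX$. Hence $H(f(\hat\rX)|f(\rX),\rZ)\le\sigma$, and
\[
H(\rZ|f(\rX),f(\hat\rX))=H(\rZ)-H(f(\hat\rX))+H(f(\hat\rX)|f(\rX),\rZ)\le H(\rX|f(\rX))+\sigma.
\]
Let $\rX_\alpha$ be $\rX$ conditioned on $f(\rX)=\alpha$. The last display says that $\E_{\alpha,\beta}\,d[\rX_\alpha;\rX_\beta]\le\sigma$, where $\alpha$ and $\beta$ are independent copies of $f(\rX)$.

Fix $\beta$ with $\E_\alpha\,d[\rX_\alpha;\rX_\beta]\le\sigma$. The triangle inequality gives $d[\rX_\beta;\rX_\beta]\le2\sigma$. By Proposition~\ref{pro:pfr}, some subspace $L$ has $d[\rX_\beta;\rU_L]\le11\sigma$, and so $\E_\alpha\,d[\rX_\alpha;\rU_L]\le12\sigma$. For every linear map $\pi$,
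\[
|H(\pi\rX_\alpha)-\dim\pi L|\le2d[\pi\rX_\alpha;\pi\rU_L]\le2d[\rX_\alpha;\rU_L].
\]
Averaging over $\alpha$ proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{CN04} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{CN00} I.~Csisz\'ar and P.~Narayan, ``Common randomness and secret key generation with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{Tyagi} H.~Tyagi, ``Common information and secret key capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{LCV} J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with limited interaction,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{NN} S.~Nitinawarat and P.~Narayan, ``Perfect omniscience, perfect secrecy, and Steiner tree packing,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{CZ} C.~Chan and L.~Zheng, ``Mutual dependence for secret key agreement,'' in \emph{Proc. CISS}, 2010.
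\bibitem{CMKZ} C.~Chan, M.~Mukherjee, N.~Kashyap, and Q.~Zhou, ``Secret key agreement under discussion rate constraints,'' arXiv:1701.05008.
\bibitem{ZC} Q.~Zhou and C.~Chan, ``Secret key generation for minimally connected hypergraphical sources,'' arXiv:1805.03110.
\bibitem{Chan19} C.~Chan, ``Secret key agreement for hypergraphical sources with limited total discussion,'' arXiv:1910.01894.
\bibitem{CKVZ} C.~Chan, N.~Kashyap, P.~K. Vippathalla, and Q.~Zhou, ``One-shot perfect secret key agreement for finite linear sources,'' in \emph{Proc. ISIT}, 2019; arXiv:1901.05817.
\bibitem{Chan17} C.~Chan, ``Compressed secret key agreement: Maximizing multivariate mutual information per bit,'' \emph{Entropy}, vol.~19, 2017; arXiv:1706.04295.
\bibitem{CH} T.~A. Courtade and T.~R. Halford, ``Coded cooperative data exchange for a secret key,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{TW} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
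\bibitem{Alon} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, 1998.
\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{BC} B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{ESG} S.~El~Rouayheb, A.~Sprintson, and C.~Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{BKL} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. FOCS}, 2011.
\bibitem{DFZ} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{Edmonds} J.~Edmonds, ``Edge-disjoint branchings,'' in \emph{Combinatorial Algorithms}, R.~Rustin, Ed., 1973.
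\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.
\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\bibitem{Chan11} C.~Chan, ``Linear perfect secret key agreement,'' in \emph{Proc. IEEE Information Theory Workshop}, 2011.
\end{thebibliography}

\end{document}
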